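\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\HH}{\mathcal{H}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title{An elementary proof of the polynomial same-type lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Vasileuski proved that any $m$ finite sets in general position in $\R^d$ have subsets of relative size at least $d^{-50d^3}m^{-d^2}$ whose transversals all have one order type, and that no more than $d^dm^{-d}$ can be guaranteed. We give short proofs of both bounds, and improve the first to $(120m)^{-d^2}$. The lower bound rests on Helly's theorem and the minimax theorem, and uses no partition theorem, topology or algebraic geometry. The upper bound comes from the AM--GM inequality.
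\end{abstract}

\section{Introduction}

Call nonempty finite sets $X_1,\dotsc,X_m\subset\R^d$ a family in \emph{general position} if they are disjoint and any $d+1$ or fewer points of their union are affinely independent. Subsets $Y_i\subseteq X_i$ have the \emph{same-type property} if, for all $i_0<\dotsb<i_d$, the orientation is constant on $Y_{i_0}\times\dotsb\times Y_{i_d}$. Let $c(m,d)$ be the largest $c$ such that every family of $m$ sets in general position in $\R^d$ has subsets with the same-type property and with $\abs{Y_i}\ge c\abs{X_i}$ for all~$i$.

The same-type lemma of B\'ar\'any and Valtr \cite{BaranyValtr}, the main tool in their positive fraction Erd\H{o}s--Szekeres theorem, says that $c(m,d)>0$. Their bound decays exponentially in $m^d$, and that of Fox, Pach and Suk \cite{FPS} decays exponentially in $m\log m$. Bukh and Vasileuski \cite{BukhVasileuski} showed that the true decay is polynomial:
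\[
  d^{-50d^3}m^{-d^2}\le c(m,d)\le d^dm^{-d}.
\]
Their lower bound uses Guth--Katz polynomial partitioning, and hence the Borsuk--Ulam theorem, together with Warren's bound on the number of components in the complement of a hypersurface. Independently, Rubin \cite[Section~5.2]{RubinSelection} obtained the exponent $d^2$ in the case when all $Y_i$ are taken from a single set. He used Matou\v{s}ek's simplicial partition theorem \cite{MatousekPartition}, which in turn depends on optimal cuttings, a test-set lemma and iterative reweighting. Later extensions to semialgebraic relations \cite{RubinRegularity,TidorYu} again use polynomial partitioning.

We reprove the theorem of Bukh and Vasileuski without these tools.

\begin{theorem}\label{thm:main}
If $m\ge d\ge 2$, then
\[
  (120m)^{-d^2}\le c(m,d)\le d^dm^{-d}.
\]
\end{theorem}

Since $120\le d^{50d}$, this contains both of their bounds.

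The idea for the lower bound is that $X_i$ need not be partitioned. It is enough to have one random simplex that holds many points of $X_i$ and is unlikely to be cut by any prescribed hyperplane. By the minimax theorem, it then suffices to find a simplex that is unlikely to be cut by a random hyperplane, and a symmetry argument does that.

The individual techniques are not new, although we prove what we need of them. The simplices come from the bottom-vertex triangulation of Clarkson \cite{Clarkson}; see also \cite{ChazelleFriedman} and \cite[Section~6.5]{MatousekBook}. The symmetry argument is known as backwards analysis \cite{Seidel,GartnerWelzl}. Duality was used in place of reweighting by Har-Peled \cite{HarPeled}, for spanning trees with low crossing number. Deducing the same-type property from rarely crossed simplices follows Rubin \cite{RubinSelection}. The final random choice follows \cite{BukhVasileuski}, except that we replace the Local Lemma by a short induction in the style of \cite{WanlessWood}.

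For the upper bound we keep the observation from \cite{BukhVasileuski} that a hyperplane meets at most $d$ of the sets $\conv Y_i$. We apply it to axis-parallel hyperplanes, which makes their count of the boundary points of convex sets unnecessary.

\section{Preliminaries}

\paragraph{Orientations and simplices.}
Write $[y_0,\dotsc,y_d]$ for the determinant with columns $(1,y_0),\dotsc,(1,y_d)$. Its sign is the orientation. It is affine in each argument, and vanishes exactly when the points lie on a common hyperplane.

For us, a \emph{simplex} is specified by at most $d+1$ points, its \emph{vertices}, and consists of their convex combinations with all coefficients positive. So simplices are relatively open and may have any dimension. A hyperplane \emph{cuts} a simplex if there are vertices strictly on both sides of it.

\begin{lemma}\label{lem:sign}
Let $\Delta_0,\dotsc,\Delta_d$ be simplices, and let $p_k\in\Delta_k$. Suppose that, for each $k$, the simplex $\Delta_k$ is cut by no hyperplane of the form
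\begin{equation}\label{eq:test}
  \aff\{v_0,\dotsc,v_{k-1},p_{k+1},\dotsc,p_d\},\qquad v_j\text{ a vertex of }\Delta_j.
\end{equation}
Then the determinant does not take both a positive and a negative value on $\Delta_0\times\dotsb\times\Delta_d$.
\end{lemma}

\begin{proof}
Say $[p_0,\dotsc,p_d]\ge0$; the other case is symmetric. We replace $p_0,p_1,\dotsc$ in turn by arbitrary vertices $v_0,v_1,\dotsc$ of their simplices, and check that the determinant stays nonnegative. At step $k$, the affine function
\[
  f(y)=[v_0,\dotsc,v_{k-1},y,p_{k+1},\dotsc,p_d]
\]
satisfies $f(p_k)\ge0$. If $f$ were negative at one vertex of $\Delta_k$, it would have to be positive at another. Then $\{f=0\}$ would be a hyperplane of the form \eqref{eq:test} cutting $\Delta_k$. Thus the determinant is nonnegative on all tuples of vertices, and hence on $\Delta_0\times\dotsb\times\Delta_d$.
\end{proof}

\paragraph{Random simplices.}
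The next lemma takes the place of a partition theorem.

\begin{lemma}\label{lem:random}
Let $d\ge2$ and $n\ge 2d+2$ be integers, and let $X$ and $\HH$ be nonempty finite sets of points and of hyperplanes in $\R^d$, respectively. There is a random simplex, with finitely many possible values, that always contains at least $(9n)^{-d}\abs{X}$ points of $X$, and is cut by each $h\in\HH$ with probability at most $2d(d+2)/n$.
\end{lemma}

We use two classical facts. \emph{Helly's theorem} says that if finitely many convex sets in $\R^d$ have no common point, then some $d+1$ or fewer of them have none. The \emph{minimax theorem} says the following about a finite real matrix: if for every probability distribution on the columns some row has average at most $\delta$, then for some distribution on the rows every column has average at most~$\delta$.

Fix a $d$-dimensional polytope $Q\supseteq X$ with $d+1$ facets. Given a finite set $R$ of hyperplanes, let $R^+$ consist of $R$ and the facet hyperplanes of $Q$. For $y\in Q$, let $F(y)$ be the intersection of all closed halfspaces that contain $y$ and are bounded by members of $R^+$. The polytopes $F(y)$ are the \emph{faces} into which $R$ subdivides $Q$, and $y$ lies in the relative interior of $F(y)$. Below, ``lower'' refers to the lexicographic order.

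To each $x\in X$ we attach a simplex. Start with $x_0=x$, and repeat the following step.
\begin{quote}
Let $v_j$ be the lowest point of $F(x_j)$. If $v_j=x_j$, stop. Otherwise, let $x_{j+1}$ be the last point of $F(x_j)$ on the ray from $v_j$ through~$x_j$.
\end{quote}
Each $F(x_{j+1})$ is a proper face of $F(x_j)$, so the process stops at some step $s\le d$, when $F(x_s)$ is a single point. Let $\Delta(x,R)$ be the simplex with vertices $v_0,\dotsc,v_s$.

\begin{lemma}\label{lem:bottom}
These simplices have the following properties.
\begin{enumerate}
\item[(a)] $\Delta(x,R)$ contains $x$, and no hyperplane of $R$ cuts it.
\item[(b)] For fixed $R$, there are at most $(4\abs{R^+})^d$ different simplices $\Delta(x,R)$.
\item[(c)] For fixed $x$ and $R$, at most $d(d+2)$ hyperplanes $h\in R$ satisfy $\Delta(x,R\setminus\{h\})\ne\Delta(x,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $j<s$ the point $x_j$ lies strictly between $v_j$ and $x_{j+1}$, and $x_s=v_s$. So $x\in\Delta(x,R)$. All the vertices are in $F(x)$, which lies weakly on one side of each hyperplane of~$R$.

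(b) The simplex is determined by the chain $F(x_s)\subset\dotsb\subset F(x_0)$. This chain extends to a \emph{flag}, that is, a chain of faces $G_0\subset\dotsb\subset G_d$ with $\dim G_k=k$. Each $\aff G_{k-1}$ is the intersection of $\aff G_k$ with a member of $R^+$, so there are at most $\abs{R^+}^d$ choices for the affine hulls of a flag. Given these, $G_0$ is known, and each $G_{k-1}$ leaves at most two options for $G_k$, one on either side of it in $\aff G_k$. So there are at most $(2\abs{R^+})^d$ flags, and each has $2^d$ subchains that include~$G_0$.

(c) For each $j\le s$, apply Helly's theorem to the halfspaces defining $F(x_j)$ together with the convex set of all points lower than $v_j$. Since the halfspaces all contain $v_j$, we obtain at most $d$ of them whose intersection has $v_j$ as its lowest point. Mark these. If $j<s$, mark also one defining halfspace that the ray leaves at $x_{j+1}$. In total, at most $d(d+1)+d$ halfspaces are marked.

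Now delete from $R$ a hyperplane that bounds no marked halfspace, and rerun the process. If the new run reaches the same $x_j$, then the new $F(x_j)$ contains the old one and lies in the halfspaces marked at step $j$. So $v_j$ is unchanged, and so is $x_{j+1}$ if $j<s$. By induction, the two runs coincide.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Among the finitely many simplices $\Delta(x,R)$ with $x\in X$ and $R\subseteq\HH$, call \emph{heavy} those containing at least $(9n)^{-d}\abs{X}$ points of $X$. Let $\nu$ be any probability distribution on $\HH$. By the minimax theorem, it suffices to find one heavy simplex that a $\nu$-random hyperplane cuts with probability at most $2d(d+2)/n$.

Independently choose $x\in X$ uniformly and $h_0,\dotsc,h_n$ according to $\nu$. Put $R=\{h_0,\dotsc,h_n\}$ and $R_t=\{h_u:u\ne t\}$. If $h_t$ cuts $\Delta(x,R_t)$, then (a) shows both that $h_t\notin R_t$ and that $\Delta(x,R_t)\ne\Delta(x,R)$. By (c), this happens for at most $d(d+2)$ indices $t$. By symmetry among the indices,
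\[
  \Pr\bigl[h_0\text{ cuts }\Delta(x,R_0)\bigr]\le\frac{d(d+2)}{n+1}.
\]

For fixed $R_0$ we have $\abs{R_0^+}\le n+d+1\le 3n/2$, so by (b) there are at most $(6n)^d$ simplices $\Delta(x,R_0)$. Those that are not heavy cover at most $(2/3)^d\abs{X}\le\abs{X}/2$ points of $X$. As $x\in\Delta(x,R_0)$, this simplex is heavy with probability at least $1/2$. Conditioning on that event at most doubles the displayed probability. Since $h_0$ is independent of $(x,R_0)$, some heavy value of $\Delta(x,R_0)$ is as required.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1}: the lower bound}

Let $X_1,\dotsc,X_m$ be in general position, and put $n=(40m)^d$. For $i=1,\dotsc,m$ in turn, apply Lemma~\ref{lem:random} to $X_i$ and $\HH_i$ to obtain the distribution of a random simplex $\Delta_i$. Here $\HH_i$ is the set of hyperplanes spanned by the finite set consisting of $X_1\cup\dotsb\cup X_m$ and the vertices of \emph{all possible values} of $\Delta_1,\dotsc,\Delta_{i-1}$.

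With the distributions fixed, sample $\Delta_1,\dotsc,\Delta_m$ independently, and let $Y_i=X_i\cap\Delta_i$. We always have
\[
  \abs{Y_i}\ge(9n)^{-d}\abs{X_i}\ge(120m)^{-d^2}\abs{X_i}.
\]
Call a set $S\subseteq\{1,\dotsc,m\}$ \emph{good} if the sets $Y_i$ with $i\in S$ have the same-type property, and \emph{bad} otherwise. We must show that $\{1,\dotsc,m\}$ is good with positive probability.

\begin{lemma}\label{lem:bad}
Each set of $d+1$ indices is bad with probability at most $\beta=2(d+2)(d+1)^{d+1}/n$.
\end{lemma}

\begin{proof}
Let the indices be $i_0<\dotsb<i_d$, and let $p_k$ be the lowest point of $Y_{i_k}$. By general position, the determinant does not vanish on $Y_{i_0}\times\dotsb\times Y_{i_d}$. So if the set is bad, then by Lemma~\ref{lem:sign} some $\Delta_{i_k}$ is cut by one of the corresponding hyperplanes \eqref{eq:test}. For given $k$ there are at most $(d+1)^k$ of these. They belong to $\HH_{i_k}$, and are determined by the simplices other than $\Delta_{i_k}$. By independence, the probability in question is at most
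\[
  \frac{2d(d+2)}{n}\sum_{k=0}^d(d+1)^k\le\beta.\qedhere
\]
\end{proof}

Since $(d+1)^d/d!=\prod_{k=1}^d(1+1/k)^k\le e^d$, and $4(d+1)(d+2)\le7^d$ for $d\ge2$, we have
\begin{equation}\label{eq:beta}
  2^{d+1}\binom md\beta\le\frac{4(d+1)(d+2)(2em)^d}{n}\le\frac{(14em)^d}{(40m)^d}\le1.
\end{equation}

Let $q(S)$ be the probability that $S$ is good. We prove by induction on $\abs{S}$ that $q(S\cup\{i\})\ge q(S)/2$ whenever $i\notin S$. If $S$ is good and $S\cup\{i\}$ is bad, then there is a $d$-element set $J\subseteq S$ such that $J\cup\{i\}$ is bad and $S\setminus J$ is good. For fixed $J$ these two events are independent. Moreover, $q(S\setminus J)\le2^dq(S)$ by $d$ applications of the induction hypothesis. So Lemma~\ref{lem:bad} and \eqref{eq:beta} give
\[
  q(S)-q(S\cup\{i\})\le\binom md\beta\cdot2^dq(S)\le\frac{q(S)}2.
\]
This completes the induction. As $q(\emptyset)=1$, we get $q(\{1,\dotsc,m\})\ge2^{-m}>0$.\qed

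\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1}: the upper bound}

Divide $[0,N]^d$ into $N^d$ unit cubes. Let each $X_i$ have one point in the interior of each cube, chosen so that the family $X_1,\dotsc,X_m$ is in general position. Suppose that nonempty subsets $Y_i\subseteq X_i$ have the same-type property.

On the product of any $d+1$ of the sets $Y_i$, the determinant has a constant nonzero sign. Being affine in each argument, it keeps that sign on the product of their convex hulls. Therefore no hyperplane meets more than $d$ of the sets $\conv Y_i$.

The projection of $\conv Y_i$ to the $k$th coordinate axis is an interval in $[0,N]$; let $a_{ik}$ be its length. For fixed $k$, no point lies in more than $d$ of these intervals, so $\sum_i a_{ik}\le dN$. Averaging over $k$, we find an $i$ with $\frac1d\sum_k a_{ik}\le dN/m$. The bounding box of this $Y_i$ meets at most $\prod_k(a_{ik}+2)$ unit cubes, so the AM--GM inequality gives
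\[
  \frac{\abs{Y_i}}{\abs{X_i}}\le\frac1{N^d}\prod_{k=1}^d(a_{ik}+2)\le\Bigl(\frac dm+\frac2N\Bigr)^d.
\]
Letting $N\to\infty$ yields $c(m,d)\le d^dm^{-d}$.\qed

\paragraph{Remark.}
As in \cite{BukhVasileuski}, the upper bound also holds when $Y_1,\dotsc,Y_m$ are disjoint subsets of a single set. The proof is the same, with $X_1$ as that set.

\end{document}
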